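\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

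\title[Boundaries of grand arc graphs]{Boundaries of Grand Arc Graphs and\\ Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological type of the Gromov boundary of the grand arc graph. For every infinite-type surface whose grand splitting is finite and has at least three elements, the boundary is homeomorphic to the separable Hilbert space $\ell^2$. Combining our method with a recent classification of Bar-Natan and Verberne, we also show that every unbounded hyperbolic mapping class group of a stable infinite-type surface has boundary homeomorphic to $\ell^2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected orientable surface of infinite type without boundary, and $\Map(\Sigma)$ is its mapping class group. The ends of $\Sigma$ carry a preorder, introduced by Mann and Rafi \cite{MR}. When there are finitely many types of maximal ends, the maximal ends split canonically into finitely many singletons and Cantor sets. This is the \textit{grand splitting} $\calS(\Sigma)$.

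The \textit{grand arc graph} $\calG(\Sigma)$ of Bar-Natan and Verberne \cite{BNV1} has a vertex for each isotopy class of simple proper arcs joining ends in different elements of $\calS(\Sigma)$, and its edges record disjointness. They prove that it is hyperbolic when $3\le|\calS(\Sigma)|<\infty$, and that $\Map(\Sigma)$ then acts continuously on its Gromov boundary. We identify this boundary.

\begin{theorem}\label{thm:grand}
Let $\Sigma$ be an infinite-type surface with $3\le |\calS(\Sigma)|<\infty$. Then $\del\calG(\Sigma)$ is homeomorphic to the separable Hilbert space $\ell^2$.
\end{theorem}

Nothing is assumed about the genus of $\Sigma$, its non-maximal ends, or stability. In particular, $\del\calG(\Sigma)$ is always contractible, locally contractible and homogeneous, and it contains a closed copy of every Polish space. To our knowledge, it was not known whether any of these boundaries is connected.

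The grand arc graph was proposed in response to AIM Problem 2.1, which asks for good analogues of the curve graph for infinite-type surfaces (see \cite{BNV1}). The boundary of the curve graph is the space of ending laminations \cite{Kla}. Its topology has been studied intensively, but is still not understood in general. Theorem~\ref{thm:grand} addresses the corresponding question in infinite type.

\begin{question}\label{q:main}
What is the topology at infinity of the hyperbolic spaces which replace the curve graph for infinite-type surfaces?
\end{question}

One such space can be the group itself. If $\Map(\Sigma)$ is generated by a coarsely bounded (CB) set, then it has a well-defined quasi-isometry type \cite{MR}, and this may be unbounded and hyperbolic. For surfaces all of whose ends are stable, the cases where this happens were classified in the recent preprint \cite{BNV2}. Using that classification, we answer Question~\ref{q:main} for all of these groups.

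\begin{theorem}\label{thm:groups}
Let $\Sigma$ be a stable infinite-type surface. Suppose that $\Map(\Sigma)$ is CB-generated and hyperbolic, but not CB. Then the Gromov boundary of $\Map(\Sigma)$ is homeomorphic to $\ell^2$.
\end{theorem}

Both theorems come from one statement, in which neither maximal ends nor the mapping class group play a role. To a \textit{colouring} $\calE$, which is a finite collection of disjoint closed sets of ends satisfying a mild nondegeneracy condition, we associate a countable graph $X(\calE)$ of multi-arcs.

\begin{theorem}\label{thm:model}
For every colouring $\calE$ of an infinite-type surface, the graph $X(\calE)$ is hyperbolic, with a universal constant, and $\del X(\calE)$ is homeomorphic to $\ell^2$.
\end{theorem}

\subsection{Prior results}

\subsubsection{Relationship to ending lamination spaces}
For finite-type surfaces, connectivity of the boundary of the curve graph was proved in many cases by Leininger--Schleimer \cite{LS}, and in all non-sporadic cases by Gabai \cite{Gab1}. Wright \cite{Wri} proved linear connectivity. Hensel--Przytycki \cite{HP} identified the boundary for the five-punctured sphere as the N\"obeling curve, and Gabai \cite{Gab2} showed that it is a N\"obeling space for punctured spheres in general. Like these last two papers, we verify the hypotheses of a characterization theorem, in our case that of Toru\'nczyk \cite{Tor}. In infinite dimensions, local $n$-connectivity for all $n$ is not enough. One needs estimates which do not depend on $n$, and obtaining them is the main task of this paper. For the fine curve graph, Jia and Long have asked whether the boundary is an $\ell^2$-manifold \cite[Question 1.7]{JL}.

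\subsubsection{Relationship to the ray graph}
Bavard \cite{Bav} proved that the ray graph of the plane minus a Cantor set is hyperbolic, and Bavard--Walker \cite{BW} described its boundary as a quotient of a subset of a circle of rays. By Schaffer-Cohen \cite{SC}, this graph is quasi-isometric to the mapping class group of that surface. The circle exists because all rays begin at one isolated puncture. Grand arcs have no common endpoint, and we use no such description. The idea of increasing distance by trapping all the neighbours of an arc, which appears in Section~\ref{sec:push}, goes back to Bavard's proof that the ray graph is unbounded.

\subsubsection{The boundary of the grand arc graph}
The closest earlier work is that of Abbott--Bar-Natan--Vadnere \cite{ABV}. They identify a dense subset of $\del\calG(\Sigma)$ with a space of laminations, prove a bounded geodesic image theorem, and show that $\del\calG(\Sigma)$ is not compact when $|\calS(\Sigma)|\ge4$. Kopreski \cite{Kop} proved that $\calG(\Sigma)$ has infinite asymptotic dimension. Both papers, like \cite{BNV1}, study $\calG(\Sigma)$ through graphs of arcs with prescribed endpoints on witnesses. Our graphs $X(W)$ are a variant of these.

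\subsection{Outline of paper}
In Section~\ref{sec:model} we define $X(\calE)$, and in Section~\ref{sec:hyp} we prove that it is hyperbolic. In Section~\ref{sec:tethers}, we start with a finite complex whose vertices are labelled by points of $X(\calE)$, and replace the labels by a continuously varying system of disjoint arcs. In Section~\ref{sec:push}, we push any such system arbitrarily far towards infinity, using the unlimited supply of topology near one end of $\Sigma$. In both steps the error is independent of the dimension of the complex.

In Section~\ref{sec:boundary} we deduce Theorem~\ref{thm:model}. In Section~\ref{sec:apps} we prove Theorems~\ref{thm:grand} and~\ref{thm:groups}. Only the latter uses \cite{BNV2}.

\section{Cores and the model graph}\label{sec:model}

In this section we construct $X(\calE)$ as an increasing union of graphs associated to subsurfaces of $\Sigma$. We write $O(1)$ for a quantity whose absolute value is bounded by a universal constant.

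\subsection{Colourings and cores}

\begin{definition}
A \textit{colouring} of $\Sigma$ is a tuple $\calE=(E_1,\dots,E_n)$, with $n\ge2$, of pairwise disjoint nonempty closed sets of ends, such that $F=E_2\cup\dots\cup E_n$ has at least two points and contains an end $e_*$ which is not a puncture. Here a \textit{puncture} is an isolated planar end. We write $E=E_1$.
\end{definition}

Fix a colouring. Exhaust $\Sigma$ by compact connected subsurfaces $K_0\subset K_1\subset\cdots$, each in the interior of the next, such that every complementary component of $K_k$ contains an end, has a single boundary curve, and has genus $0$ or $\infty$. Take $K_0$ so large that each complementary component meets at most one $E_i$, and at least two of them meet $F$.

The \textit{core} $W_k$ is the union of $K_k$ with its complementary components that meet no $E_i$. Each boundary curve $\delta$ of a core $W$ cuts off one component of $\Sigma\ssm W$, which we say lies \textit{beyond} $\delta$. The \textit{colour} of $\delta$ is the unique $i$ such that this component meets $E_i$. We call $\delta$ an \textit{$E$-curve} if its colour is $1$, and an \textit{$F$-curve} otherwise. Every core has at least one $E$-curve and two $F$-curves. We write $\delta_*$ for the boundary curve with $e_*$ beyond it.

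Arcs in $W$ are compact, properly embedded and essential, and isotopies may slide their endpoints along $\del W$. Two isotopy classes of arcs or curves are \textit{disjoint} if they have disjoint representatives, and \textit{cross} otherwise. A \textit{multi-arc} is a finite set of pairwise disjoint classes of arcs. We realize any given finite collection of classes pairwise in minimal position and without triple points, for instance by perturbing geodesics.

\subsection{Bridges and admissible multi-arcs}

\begin{definition}
A multi-arc $a$ in a core $W$ is \textit{admissible} if some component of $a\cup\del W$ contains boundary curves of two different colours, or contains all the $F$-curves. The graph $X(W)$ has the admissible multi-arcs as vertices, with an edge between any two disjoint ones. For a curve $c$, we let $A(c)$ be the set of vertices disjoint from $c$.
\end{definition}

A \textit{bridge} is an arc from an $E$-curve to an $F$-curve, oriented in that direction. Every bridge is a vertex. We will produce disjoint arcs using the following observation, which holds because a regular neighbourhood of a tree is a disk.

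\begin{lemma}\label{lem:tree}
Suppose that a finite tree is embedded in $W$ and meets $\del W$ only in leaves. Choose one leaf in $\del W$ as the root. Then the paths from the root to the other leaves in $\del W$ can be made pairwise disjoint by an isotopy.
\end{lemma}

To \textit{attach} a boundary curve $\delta$ to a tree is to add a path which starts on $\delta$ and stops when it first meets the tree.

\begin{lemma}\label{lem:bridges}
Let $c$ be a curve in $W$.
\begin{enumerate}
\item Every multi-arc $a$ is disjoint from some bridge. If $a$ is disjoint from $c$, the bridge can be chosen to meet $c$ at most once.
\item Given an $E$-curve $\delta$ and an $F$-curve $\delta'$, every vertex is within distance $3$ of a bridge from $\delta$ to $\delta'$.
\item A bridge which meets $c$ transversely in $k$ points is within distance $k$ of $A(c)$. In particular, $A(c)\neq\emptyset$.
\end{enumerate}
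\end{lemma}

\begin{proof}
(1) If $a$ contains a bridge, take it. Otherwise each component of $a\cup\del W$ contains only $E$-curves or only $F$-curves. Take a path from a component of the first kind to one of the second kind, with interior disjoint from $a\cup\del W$. If $c$ is disjoint from $a$ and the path meets $c$, shortcut it alongside $c$ between the first and last meetings. Now prolong both ends alongside $a$ until they reach $\del W$.

(2) Pass to a bridge using (1). Change its terminal curve by attaching $\delta'$, and then its initial curve by attaching $\delta$. Each change is at most one step, by Lemma~\ref{lem:tree}.

(3) Let $x$ be the bridge and suppose $k\ge1$. Attach to $x$, one after another, the $F$-curves on which $x$ does not end. This can be done by paths missing $c$, since a path which reaches $c$ can run alongside it until it meets the tree. If some path lands on $x$ before the last point of $x\cap c$, we obtain a bridge which is disjoint from $x$ and meets $c$ fewer times, and we use induction. Otherwise, the paths in the tree from the attached curves to the terminal point of $x$ form an admissible multi-arc disjoint from both $x$ and $c$.
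\end{proof}

The next lemma says that the tails of a bridge do not matter.

\begin{lemma}\label{lem:tails}
Let $Y,Z\subset W$ be disjoint subsurfaces, each cut off by a single curve. Suppose that $Y$ contains no $F$-curve and that $Z$ does not contain every $F$-curve. Suppose that two bridges start in $Y$, end in $Z$, meet each of the two cutting curves once, and coincide outside $Y\cup Z$. Then their distance is at most $4$.
\end{lemma}

\begin{proof}
Change one tail at a time. If the bridges differ only in $Z$, attach an $F$-curve outside $Z$ to their common part by a path missing $Z$. This gives a bridge disjoint from both. If they differ only in $Y$, attach all the other $F$-curves by paths missing $Y$, and take the common terminal point as the root. This gives an admissible multi-arc disjoint from both.
\end{proof}

\subsection{The model graph}

Let $W\subset W'$ be cores. An \textit{extension} of an arc $x$ of $W$ is an arc $x'$ of $W'$ with $x'\cap W=x$.

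Given a vertex $a$ of $X(W')$, put it in minimal position with $\del W$ and let $\pi_W(a)$ be the multi-arc $a\cap W$. This is admissible. Indeed, an excursion outside $W$ of a path in $a\cup\del W'$ leaves and returns through the same curve of $\del W$, so it can be replaced by an arc of that curve. Disjoint multi-arcs have disjoint projections, so $\pi_W\colon X(W')\to X(W)$ is $1$-Lipschitz.

We next define a map $\iota\colon X(W_k)\to X(W_{k+1})$. Beyond each curve $\delta\subset\del W_k$, choose an arc $r_\delta$ from $\delta$ to $\del W_{k+1}$. Also choose there a possibly empty multi-arc $\nu_\delta$, disjoint from $r_\delta$, which connects all the curves of $\del W_{k+1}$ beyond $\delta$. Represent the arcs of $W_k$ by orthogeodesics for a fixed hyperbolic metric. Order their endpoints on $\delta$ linearly, by cutting $\delta$ at a point which is not one of them. Extend each arc by parallel copies of the $r_\delta$, respecting this order, and let $\iota(a)$ consist of the extended arcs of $a$ together with all the $\nu_\delta$.

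The map $\iota$ preserves admissibility and disjointness, and $\pi_{W_k}\circ\iota$ is the identity. Hence $\iota$ is an isometric embedding.

\begin{definition}
The \textit{model graph} $X=X(\calE)$ is the union of the graphs $X(W_k)$ along the embeddings $\iota$.
\end{definition}

Our results hold for all of the choices made in this construction. We identify graphs with their vertex sets, so $X$ is countable. By Lemma~\ref{lem:tails}, a bridge is within distance $5$ in $X$ of each of its extensions.

\section{Hyperbolicity of the model graph}\label{sec:hyp}

In this section we prove that the graphs $X(W)$ are uniformly hyperbolic, and we study how their geodesics interact with a closed curve. We write
\[
(x|y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr).
\]

\subsection{Unicorn paths}

Let $x$ and $y$ be oriented arcs in minimal position. A \textit{unicorn} from $x$ to $y$ is an embedded arc consisting of an initial subarc of $x$ followed by a terminal subarc of $y$. Order the unicorns by decreasing initial subarc, and add $x$ at the start and $y$ at the end. The resulting sequence $\calU(x,y)=(u_0,\dots,u_m)$ is the \textit{unicorn path} of Hensel--Przytycki--Webb. Consecutive terms are disjoint \cite[Remark 3.2]{HPW}. For $i<j$, either $\calU(u_i,u_j)$ is the subpath from $u_i$ to $u_j$, or $j=i+2$ and $u_i,u_j$ are disjoint \cite[Lemma 3.5]{HPW}. If $x$ and $y$ are bridges, so is every $u_i$.

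The following lemma adapts the slim triangle arguments of \cite{HPW,FGM,BNV1}.

\begin{lemma}\label{lem:slim}
For bridges $x,y,z$, every term of $\calU(x,y)$ is within distance $2$ of $\calU(x,z)\cup\calU(z,y)$.
\end{lemma}

\begin{proof}
We may assume that the three bridges are distinct. Let $u=a\cup b$ be a unicorn, with $a\subset x$ and $b\subset y$. If $z$ misses $u$, we are done. If the first point of $z$ on $u$ lies on $b$, then following $z$ to that point and continuing along $b$ gives a term of $\calU(z,y)$ disjoint from $u$. We are similarly done if the last point of $z$ on $u$ lies on $a$.

In the remaining case, let $z_1$ be the part of $z$ up to its first point on $b$, and let $z_2$ be the part of $z$ from its last point on $a$. Then $z_1$ meets $a$, and $z_2$ meets $b$. Let $u_1\in\calU(z,y)$ be the unicorn in $z_1\cup b$, and let $u_2\in\calU(x,z)$ be the unicorn in $a\cup z_2$.

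From each $F$-curve $\delta$ on which $b$ does not end, follow a path until it first meets $u\cup z_1\cup z_2$. Suppose that one of these paths lands on $a\cup z_1$. Prolonging it alongside $z_1$ if necessary, we obtain a path from $\delta$ to $a$ whose interior misses $u\cup z_2$. Together with an initial subarc of $a$, this is a bridge disjoint from $u$ and from $u_2$.

Otherwise all the paths land on $b\cup z_2$. Prolonging them alongside $z_2$, we obtain paths to $b$ whose interiors miss $u\cup z_1$. Use them to attach the curves $\delta$ to $b$, one after another. The paths in the resulting tree from these curves to the terminal point of $b$ form an admissible multi-arc. By Lemma~\ref{lem:tree}, it is disjoint from $u$ and from $u_1$.
\end{proof}

We use the guessing geodesics lemma in the following form.

\begin{lemma}[{\cite[Proposition 3.1]{Bow}}]\label{lem:guess}
Suppose that to each pair $v,w$ of vertices of a connected graph we assign a connected subgraph $\calL(v,w)$ containing $v$ and $w$. Suppose that $\calL(v,w)$ has diameter at most $h$ when $d(v,w)\le1$, and that $\calL(v,w)$ always lies in the $h$-neighbourhood of $\calL(v,z)\cup\calL(z,w)$. Then the graph is $\kappa$-hyperbolic, and $\calL(v,w)$ is within Hausdorff distance $\kappa$ of every geodesic from $v$ to $w$, where $\kappa$ depends only on $h$.
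\end{lemma}

\begin{proposition}\label{prop:hyp}
There is a universal $\kappa$ such that every $X(W)$ is connected and $\kappa$-hyperbolic, and the following hold for all bridges $x,y$.
\begin{enumerate}
\item The set $\calU(x,y)\cup\calU(y,x)$ is within Hausdorff distance $\kappa$ of every geodesic from $x$ to $y$.
\item If $u'$ comes after $u$ in $\calU(x,y)$, then $d(y,u')\le d(y,u)+\kappa$.
\end{enumerate}
Consequently, $X$ is hyperbolic with a universal constant.
\end{proposition}

\begin{proof}
For each vertex $v$ choose a bridge $\bar v$ disjoint from $v$, with $\bar v=v$ when $v$ is a bridge. Let $\calL(v,w)$ be spanned by $\{v,w\}\cup\calU(\bar v,\bar w)\cup\calU(\bar w,\bar v)$. These subgraphs are connected, and they form $2$-slim triangles by Lemma~\ref{lem:slim}.

If $d(v,w)\le1$, choose a bridge $z$ disjoint from $v\cup w$. All unicorns between $\bar v$ and $z$ are disjoint from $v$, and all unicorns between $\bar w$ and $z$ are disjoint from $w$. By Lemma~\ref{lem:slim}, $\calL(v,w)$ has diameter at most $7$. Lemma~\ref{lem:guess} now gives hyperbolicity and (1).

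For (2), the subpath property shows that either $u'\in\calU(u,y)$ or $d(u,u')\le1$, and we apply (1). Finally, $X$ is an increasing union of isometrically embedded $\kappa$-hyperbolic graphs, so it satisfies the four-point condition.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $c$ be a curve in $W$. For all $a,a'\in A(c)$ and $o\in X(W)$,
\[
(a|a')_o\ge d(o,A(c))-O(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bridges}(1), $a$ and $a'$ are disjoint from bridges $x$ and $x'$ which meet $c$ at most once. Unicorns between $x$ and $x'$ meet $c$ at most twice, so they lie within distance $2$ of $A(c)$. Thus a geodesic from $x$ to $x'$ lies within $\kappa+2$ of $A(c)$. The distance from $o$ to this geodesic is $(a|a')_o+O(1)$.
\end{proof}

\subsection{Twisting}

Suppose that $a$ and $b$ are curves or multi-arcs which cross a non-peripheral curve $c$. Lift them to the annular cover associated to $c$, keeping only the lifts which cross its core curve. Let $\tw_c(a,b)$ be the largest number of intersections between such a lift of $a$ and such a lift of $b$. Up to $O(1)$, this is the annular distance of Masur--Minsky \cite[Section 2.4]{MM}. We need the following standard properties.
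\begin{itemize}
\item[(T1)] $\tw_c$ satisfies the triangle inequality up to $O(1)$, and vanishes on disjoint pairs.
\item[(T2)] $\tw_c(a,T_c^Na)=|N|+O(1)$, where $T_c$ is the Dehn twist about $c$.
\item[(T3)] If $c$ is non-peripheral in an essential subsurface $V$, then, up to $O(1)$, $\tw_c(a,b)$ can be computed in $V$ from $a\cap V$ and $b\cap V$.
\end{itemize}

The next lemma is a bounded geodesic image theorem for annuli; compare \cite{MM,ABV}.

\begin{lemma}\label{lem:tube}
There is a universal $r_0$ with the following property. Let $\Omega$ be the $r_0$-neighbourhood of a geodesic in $X(W)$. If every vertex of $\Omega$ crosses $c$, then $\tw_c(v,w)=O(1)$ for all $v,w\in\Omega$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be bridges within distance $1$ of the geodesic. By Proposition~\ref{prop:hyp}, we can choose $r_0$ so that $\Omega$ always contains the $6$-neighbourhood of $\calU(x,y)$. By Lemma~\ref{lem:bridges}(3), every term of $\calU(x,y)$ then meets $c$ more than six times.

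Let $x'$ be the initial subarc of $x$ ending at its third point on $c$, and let $y'$ be the terminal subarc of $y$ starting at its third-to-last point on $c$. These are disjoint, since otherwise their union would contain a unicorn meeting $c$ at most six times. Lift $x$ and $y$ to the annular cover so that the middle crossings of $x'$ and $y'$ lie on the core curve. Outside the lifts of $x'$ and $y'$, each lift has two tails, one on each side of the core curve. Each tail lies in an outermost half-plane bounded by a non-closed lift of $c$. By minimal position, two tails in the same half-plane meet at most once. The two lifts therefore meet at most twice, and $\tw_c(x,y)=O(1)$.

Every vertex of $\Omega$ is joined to a bridge as above by a path in $\Omega$ of length at most $r_0+1$. The lemma follows from (T1).
\end{proof}

\section{Families of tethers}\label{sec:tethers}

The goal of this section is to interpolate between finitely many points of $X$ by systems of disjoint arcs, with a loss which is independent of the number of points.

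\subsection{Choosing tethers continuously}

\begin{definition}
A \textit{family} of arcs, or of curves, over a compact polyhedron $P$ assigns to each $t\in P$ a nonempty set $\sigma(t)$ of pairwise disjoint isotopy classes. We require that only finitely many classes occur, and that $\{t: x\in\sigma(t)\}$ is open for each class $x$. The members of $\sigma(t)$ are \textit{active} at $t$.
\end{definition}

Every family admits \textit{weights}: continuous functions $\varphi_x\ge 0$ with sum $1$, such that $\varphi_x(t)>0$ exactly when $x$ is active at $t$.

Let $V$ be a core or a compact surface. Fix a boundary curve $\delta$ and a nonempty set of other boundary curves, called \textit{targets}. Borrowing a term from Hatcher--Vogtmann \cite{HV}, we call an arc from $\delta$ to a target a \textit{tether}. A \textit{constraint} on a tether is a condition of one of two forms:
\begin{itemize}
\item it is disjoint from $z$, where $z$ is a given multi-arc containing no tether; or
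\item it meets $c$ exactly once, where $c$ is a given separating curve.
\end{itemize}

We will use Hatcher's surgery \cite{Hat}, with the following notation. Let $y$ be an oriented arc, and suppose that finitely many other oriented arcs are given. Let $q_1,\dots,q_m$ be the points where they meet $y$, in order along $y$. Let $y_j$ be the terminal subarc of $y$ starting at $q_j$, and put $y_{m+1}=\emptyset$. For each given arc $x$, let $x^j$ be the arc which follows $x$ until it first meets $y_j$, and then follows $y_j$. If $x$ misses $y_j$, put $x^j=x$.

The sequence $x=x^{m+1},x^m,\dots,x^1,y$ runs through $\calU(x,y)$, with repetitions. We have $x^j=x^{j+1}$ unless $q_j\in x$. If $x$ and $z$ are disjoint, then so are $x^j$ and $z^j$, by Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:select}
Let $C_1,\dots,C_l$ be closed subsets of a compact polyhedron $P$, and associate a constraint to each. Suppose that for every $t\in P$, some tether satisfies the constraints of all the $C_i$ containing $t$. Then there is a family of tethers over $P$ such that every tether active at a point of $C_i$ satisfies the constraint of $C_i$.
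\end{lemma}

\begin{proof}
Let $T$ be the simplicial complex whose simplices are the sets of pairwise disjoint tethers. For $J\subset\{1,\dots,l\}$, let $T_J$ be the full subcomplex on the tethers satisfying the constraints indexed by $J$.

We first show that $T_J$ is contractible if it is nonempty. Fix a vertex $y$ and a finite subcomplex of $T_J$. Apply the surgery above to the vertices of the subcomplex, with $y^j=y$. Each $x^j$ lies in $T_J$, since both kinds of constraint pass from $x$ and $y$ to their unicorns. The maps $x\mapsto x^j$ are simplicial. Consecutive maps are contiguous, because $q_j$ lies on at most one vertex $x$ of a given simplex, and $x^j$ is disjoint from $x^{j+1}$. The map $x\mapsto x^1$ has image in the star of $y$. Thus every finite subcomplex is null-homotopic in $T_J$, as required.

Triangulate $P$, and let $C_i'$ be the union of the closed simplices meeting $C_i$. If the triangulation is fine enough, then any subcollection of the $C_i'$ with a common point corresponds to a subcollection of the $C_i$ with a common point. To a simplex $\Delta$ assign the contractible complex $T_{J(\Delta)}$, where $J(\Delta)=\{i:\Delta\subset C_i'\}$. Faces of $\Delta$ are assigned smaller complexes. By induction over skeleta, there is a continuous map $P\to|T|$ sending each $\Delta$ into $T_{J(\Delta)}$. Let $\sigma(t)$ be the set of vertices with positive coordinate in the image of $t$.
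\end{proof}

\subsection{Interpolation}

Fix a basepoint $o\in X$. Let $K$ be a finite simplicial complex. For $t\in|K|$, write $t_v$ for its barycentric coordinates and $\supp t=\{v:t_v>0\}$. A \textit{labelling} of $K$ assigns to each vertex $v$ a point $p_v\in X$ and a number $\rho_v\in\RR$ such that
\[
(p_v|p_w)_o\ge\rho_v\qquad\text{whenever $v$ and $w$ are equal or adjacent.}
\]

\begin{proposition}\label{prop:interp}
There is a universal $C$ with the following property. Let $K$ be a labelled finite complex. Let $W$ be a core such that $X(W)$ contains $o$ and all the $p_v$, and let $\delta_1$ be an $E$-curve of $W$. Then there is a family $\sigma$ of tethers from $\delta_1$ to $\delta_*$ over $|K|$ such that, for all $t$ and all $x\in\sigma(t)$:
\begin{enumerate}
\item $(x|p_u)_o\ge\rho_u-C$ for some $u\in\supp t$;
\item if $\rho_v\ge C$ for every $v$, then $d(o,x)\le\rho_w+C$ for some $w\in\supp t$.
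\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bridges}(2), after decreasing the $\rho_v$ by $O(1)$ we may assume that they are integers, that $o$ is a tether, and that each $p_v$ is a tether $x_v$. Write $|a|=d(o,a)$. Attach all the $F$-curves other than $\delta_*$ to $x_v$, and take the initial point of $x_v$ as the root. This gives a multi-arc $z_v$, disjoint from $x_v$, containing one bridge to each of these curves. We orient the arcs of $z_v$ \emph{away from} the $F$-curves.

Let $C_0$ be a large integer, to be fixed in the Claim below. Call $v$ \textit{deep} if $\rho_v>C_0$. Apply surgery along $y=o$ to the arcs $x_v$ and $z_v$ for all deep $v$. Each $x_v^j$ is a tether. Each multi-arc $z_v^j$ either contains a bridge or connects every $F$-curve to $\delta_*$, so it is a vertex of $X(W)$. It contains no tether, and it is disjoint from $x_v^j$.

For deep $v$, we have $|x_v^1|\le1$ and $|x_v^{m+1}|\ge\rho_v$. Let $s_v$ be the least $j$ with $|x_v^j|\ge\rho_v-C_0$. Then
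\begin{equation}\label{eq:level}
|x_v^j|\le\rho_v-C_0\quad\text{for }j\le s_v,\qquad\text{with equality for }j=s_v.
\end{equation}
For all other $v$, put $s_v=1$.

\begin{claim*}
Let $v$ and $w$ be deep vertices which are equal or adjacent, and let $j\le s_w$. Then $z_v^j$ is disjoint from $x_w^j$.
\end{claim*}

Let $z$ be an arc of $z_v$. Let $a$ and $b$ be the initial parts of $x_w$ and $z$ which are retained in $x_w^j$ and $z^j$. If $a\cap b=\emptyset$, then $x_w^j$ and $z^j$ are disjoint by Lemma~\ref{lem:tree}. Otherwise, follow $b$ until it first meets $a$, and then go back along $a$ to $\delta_1$. The result is a bridge $g$ which is disjoint from $x_w^j$. Hence $|g|\le\rho_w-C_0+1$. But $g$ is a unicorn between the bridges $x_w$ and $z$, so Proposition~\ref{prop:hyp} gives
\[
|g|\ge(x_w|z)_o-\kappa\ge\rho_w-1-\kappa.
\]
Taking $C_0>\kappa+2$ proves the Claim.

Define $s(t)=\sum_v t_vs_v$. For deep $v$ and $1\le j\le m+1$, associate the constraint of being disjoint from $z_v^j$ to the closed set
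\[
C_{v,j}=\bigl\{t\in|K| : t_v=\max_ut_u,\ |s(t)-j|\le\tfrac12\bigr\}.
\]
We check the hypothesis of Lemma~\ref{lem:select} at a point $t$ which lies in some $C_{v,j}$. Choose $w\in\supp t$ with $s_w$ as large as possible. We may take $w$ to be deep. Every index $j$ occurring at $t$ satisfies $j\le s_w$. If only one index $j$ occurs, then $x_w^j$ satisfies all the constraints at $t$, by the Claim. Otherwise the indices are $j$ and $j+1$. If $q_j\notin x_w$, then $x_w^j=x_w^{j+1}$. If $q_j\in x_w$, then $z_v^j=z_v^{j+1}$ for every $v$, since there are no triple points. In both cases $x_w^j$ again satisfies all the constraints.

Let $\sigma$ be the family given by Lemma~\ref{lem:select}, and let $x\in\sigma(t)$. If some $u\in\supp t$ is not deep, then (1) is trivial and (2) is vacuous, provided that $C$ is large. Otherwise, choose $v,j$ with $t\in C_{v,j}$, and choose $u,w\in\supp t$ with $s_u\le j\le s_w$. Consecutive terms of
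\[
x,\quad z_v^j,\quad x_w^j,\quad z_u^j,\quad x_u^j
\]
are disjoint. Therefore $|x|\le|x_w^j|+2$, and \eqref{eq:level} gives (2). Using both parts of Proposition~\ref{prop:hyp}, we also get
\[
(x|x_u)_o\ge(x_u^j|x_u)_o-4\ge|x_u^j|-\kappa-4\ge|x_u^{s_u}|-2\kappa-4,
\]
and \eqref{eq:level} gives (1).
\end{proof}

\section{Pushing families to infinity}\label{sec:push}

In this section we prove the following proposition, which is the only step in the proof of Theorem~\ref{thm:model} that needs $\Sigma$ to have infinite type. It says that a family of tethers can be pushed far away, almost continuously, in a direction leading away from any prescribed finite set.

\begin{proposition}\label{prop:push}
Let $\sigma$ be a family of tethers in a core $W$, from an $E$-curve $\delta_1$ to $\delta_*$, over a compact polyhedron $P$. Let $B\subset X(W)$ be a finite set containing $o$, and let $R>0$. Then there is a function $\eta\colon P\to X$ such that, for every $t\in P$:
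\begin{enumerate}
\item $(\eta(t)|\eta(t'))_o\ge R$ for all $t'$ in some neighbourhood of $t$;
\item there is $x\in\sigma(t)$ such that $(b|\eta(t))_x=O(1)$ for all $b\in B$.
\end{enumerate}
\end{proposition}

The proof alternates two operations. The first turns tethers into curves, and the second turns curves into tethers which twist around them.

\subsection{From tethers to curves}\label{sec:fingers}

Let $\sigma$ be a family of tethers starting on a boundary curve $\delta$ of a compact surface $V$. Realize all of its tethers in minimal position, with distinct endpoints. Glue a collar to each target. For each tether $x$, prolong $x$ straight to the middle of the collar and remove a small disk there. This gives a larger surface $V'$, in which $x$ ends on its own new boundary curve $h_x$, called a \textit{hole}.

For a nonempty set $\tau$ of pairwise disjoint tethers of the family, let $c_\tau$ be the curve bounding a regular neighbourhood of
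\[
\delta\cup\bigcup_{x\in\tau}(x\cup h_x).
\]
It is separating, and we call the side containing $\delta$ its \textit{inside}. If $\tau\subset\tau'$, then $c_\tau$ lies inside $c_{\tau'}$.

Choose weights $\varphi_x$ for $\sigma$. Declare $c_\tau$ active at $t$ if $\tau\subset\sigma(t)$ and $\varphi_x(t)>\varphi_y(t)$ for all $x\in\tau$ and $y\notin\tau$. This is an open condition. The sets $\tau$ satisfying it at $t$ form a chain, which contains $\sigma(t)$. We obtain a family of curves in $V'$, called the \textit{finger family} of $\sigma$, whose active curves at each point are nested.

\subsection{From curves to tethers}

\begin{lemma}\label{lem:twist}
Let $\gamma$ be a family of non-peripheral separating curves in a compact surface $V$, over $P$. Suppose that for each $t$, some tether meets every curve of $\gamma(t)$ exactly once. Let $B$ be a finite set of arcs, and let $M>0$. Then there is a family $\sigma$ of tethers over $P$ with the following property. For every $t$ there is $c\in\gamma(t)$ such that each $x\in\sigma(t)$ meets $c$ exactly once, and $\tw_c(x,b)\ge M$ for every $b\in B$ which crosses $c$.
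\end{lemma}

\begin{proof}
For each curve $c$ of the family, choose closed sets
\[
C_c\subset\operatorname{int}C_c^+\subset C_c^+\subset\{t:c\in\gamma(t)\}
\]
such that the $C_c$ cover $P$. By Lemma~\ref{lem:select}, there is a family $\sigma$ such that
\begin{equation}\label{eq:once}
\text{every tether active at a point of $C_c^+$ meets $c$ exactly once.}
\end{equation}
We modify $\sigma$ once for each $c$, by a fractional Dehn twist.

Let $x_1,\dots,x_m$ be the tethers active somewhere on $C_c^+$, numbered in the cyclic order in which they meet $c$. Let $\varphi_1,\dots,\varphi_m$ be their weights. Take a thin annulus around $c$ which they cross in radial segments. Extend the indices periodically, so that $\ZZ$ indexes the lifts of these segments to the universal cover of the annulus, in order. For $i,j\in\ZZ$, let $x_{ij}$ be the following tether. It follows $x_i$ up to the annulus, crosses along the projection of the straight segment from the start of the $i$th lift to the end of the $j$th lift, and then follows $x_j$. It is embedded because $c$ separates.

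Fix a large integer $N$, and a continuous $\lambda\colon P\to[0,N]$ which equals $N$ on $C_c$ and vanishes outside $\operatorname{int}C_c^+$. For $t\in C_c^+$, divide $\RR$ into consecutive, possibly empty, open intervals $I_i(t)$ of lengths $\varphi_i(t)$, with $I_1(t)$ starting at $0$. Declare $x_{ij}$ active at $t$ if
\[
\bigl(I_i(t)+\lambda(t)\bigr)\cap I_j(t)\ne\emptyset.
\]
This condition is open in $C_c^+$, holds for some pair $(i,j)$, and is invariant under adding $m$ to both indices. It forces $x_i,x_j\in\sigma(t)$. If it holds for $(i,j)$ and $(i',j')$ with $i<i'$, then $j\le j'$. Hence the active tethers do not cross in the annulus, and on each side of it they are disjoint or coincide. They are therefore pairwise disjoint up to isotopy.

Where $\lambda=0$, the active set is $\sigma(t)$. So keeping $\sigma$ outside $C_c^+$ gives a family over $P$. On $C_c$, the active set is the image of $\sigma(t)$ under $T_c^{\pm N}$. By (T2), we can choose $N$ to make the numbers $\tw_c(x,b)$ on $C_c$ as large as we wish.

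Now let $c'\ne c$ and $t\in C_c^+\cap C_{c'}^+$. The curves $c$ and $c'$ are disjoint. On the side of the annulus containing $c'$, each new active tether coincides with an old one. Thus \eqref{eq:once} persists, and by (T3) the twisting about $c'$ changes by $O(1)$. The number of modifications is the number of curves in the family, which is known in advance. Choosing each $N$ large enough to absorb the later changes proves the lemma.
\end{proof}

\subsection{Iterating the two operations}

We can now prove the main result of this section.

\begin{proof}[Proof of Proposition~\ref{prop:push}]
By Lemma~\ref{lem:bridges}(2), we may assume that the elements of $B$ are bridges which do not end on $\delta_*$. Let $\delta_1,\dots,\delta_m$ be the boundary curves of $W$ other than $\delta_*$, and extend this list periodically. Since $m\ge2$, we have $\delta_k\ne\delta_{k-1}$. Fix an integer $R_1$ much larger than $R$, put $N=(R_1+1)m+1$, and fix $M$ large in terms of $R_1$.

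\smallskip
\noindent\textit{Step 1: Constructing the curves.}
Let $V_0=W\cap K_l$, with $l$ so large that $V_0$ contains $\del W$, $B$ and all the tethers of $\sigma$. We build abstract compact surfaces $V_0\subset V_1\subset\dots\subset V_N$ and a family $\gamma_k$ of curves in each $V_k$, for $k\ge1$. Each $V_k$ is obtained from $V_0$ by gluing a planar surface along $\delta_*$. We call the other boundary curves of this planar surface \textit{free}.

Let $\gamma_1$ be the finger family of $\sigma$, in $V_1=V_0'$. Suppose that $\gamma_{k-1}$ has been constructed. Its active curves at $t$ are nested, $\delta_k$ is outside all of them, and some hole is inside all of them. So Lemma~\ref{lem:twist} applies to $\gamma_{k-1}$, $B$ and $M$, for tethers from $\delta_k$ to the free curves of $V_{k-1}$. It gives a family of tethers and, for each $t$, a curve $c_{k-1}(t)\in\gamma_{k-1}(t)$ around which they twist. Let $\gamma_k$ be the finger family of these tethers, in $V_k=V_{k-1}'$. At the end, let $c_N(t)$ be any curve of $\gamma_N(t)$.

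Put $\omega_0=\delta_*$, and let $\omega_k$ be the outer boundary of the collar glued to $\omega_{k-1}$. The curve $\omega_k$ is outside every curve of $\gamma_1,\dots,\gamma_k$. In particular, each of our curves has at least two boundary curves on either side, so it is indeed non-peripheral.

The part of $\Sigma$ beyond $\delta_*$ has infinite genus or infinitely many ends. It therefore contains a compact planar surface bounded by $\delta_*$ and by any prescribed positive number of further separating curves, none bounding a disk. Thus the inclusion of $V_0$ extends to an embedding of $V_N$ as an essential subsurface of $\Sigma$. Choose a core $W'$ containing $V_N$ in its interior, and replace each $b\in B$ by an extension to $W'$. From now on we work in $X(W')$.

\smallskip
\noindent\textit{Step 2: Properties of the curves.}
Fix $t$ and write $c_k=c_k(t)$. Note that the holes inside $c_k$ lie inside $c_{k-1}$. Write $c_1=c_\tau$, and choose $x\in\tau\subset\sigma(t)$. We prove three statements.
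\begin{itemize}
\item[(a)] The curve $c_k$ crosses $c_{k-1}$, and $\tw_{c_{k-1}}(c_k,b)\ge M-O(1)$ for every $b\in B$ which crosses $c_{k-1}$.
\item[(b)] Every vertex crosses at least one of any $m+1$ consecutive curves $c_k,\dots,c_{k+m}$.
\item[(c)] We have $d(x,A(c_1))=O(1)$, and $d(\pi_W(a),x)\le2$ for all $a\in A(c_1)$.
\end{itemize}

For (a), the curve $\delta_k$ is inside $c_k$ only, $\delta_{k-1}$ is inside $c_{k-1}$ only, a hole of $c_k$ is inside both, and $\omega_k$ is inside neither. So the two curves cross. Moreover, $c_k$ is disjoint from the prolonged tethers from which it was built. The estimate follows from Lemma~\ref{lem:twist}, (T1) and (T3).

For (b), suppose that a multi-arc $a$ is disjoint from all of these curves. Consider an arc of $a$ with an endpoint beyond $\delta_i$, where we take $k<i\le k+m$. This arc lies inside $c_i$ and outside $c_{i-1}$. Since the holes of $c_i$ are inside $c_{i-1}$, its other endpoint is also beyond $\delta_i$. Hence the boundary curves in any one component of $a\cup\del W'$ all lie beyond a single curve of $\del W$. Since $W$ has two $F$-curves, $a$ is not admissible.

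For (c), the part of $c_1$ beyond $\delta_*$ consists of one arc around each of its holes. So some extension of $x$ meets $c_1$ at most twice, and Lemma~\ref{lem:bridges}(3) gives the first assertion. The curve $c_1$ forms no bigon with $\delta_*$, since the tethers of $\tau$ are pairwise non-isotopic, $W$ is not an annulus, and no free curve bounds a disk. We may therefore realize $a\in A(c_1)$ disjointly from $c_1$ and in minimal position with $\del W$. The arcs of $a\cap W$ outside $c_1$ miss $x$. The part of $W$ inside $c_1$ is an annulus around $\delta_1$, and an essential arc in it either is isotopic to a member of $\tau$ or has both endpoints on $\delta_*$. Deleting arcs of the last kind does not affect admissibility, and leaves a vertex disjoint from both $\pi_W(a)$ and $x$.

\smallskip
\noindent\textit{Step 3: Propagating intersections.}
Let $\Omega\subset X(W')$ be one of the following:
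\begin{itemize}
\item the $r_0$-neighbourhood of a geodesic starting at some $b\in B$; or
\item a set containing $b=o$, each of whose vertices is joined to $o$ by a path in $\Omega$ of length at most $R_1$.
\end{itemize}
We claim that
\begin{equation}\label{eq:prop}
\text{if all vertices of $\Omega$ cross $c_{k-1}$, then all vertices of $\Omega$ cross $c_k$.}
\end{equation}
Indeed, by Lemma~\ref{lem:tube} or (T1), $\tw_{c_{k-1}}(b,v)$ is bounded for $v\in\Omega$ by a constant depending only on $R_1$. If $v$ were disjoint from $c_k$, then (a) and (T1) would give $\tw_{c_{k-1}}(b,v)\ge M-O(1)$. This is impossible for our choice of $M$.

\smallskip
\noindent\textit{Step 4: Defining $\eta$.}
We show by induction on $j\le R_1$ that every vertex within distance $j$ of $o$ crosses $c_k$ whenever $(j+1)m+1\le k\le N$. Let $d(o,v)=j$. By (b), $v$ crosses some $c_i$ with $jm+1\le i\le(j+1)m+1$. By induction, so does every vertex at distance less than $j$ from $o$. Now apply \eqref{eq:prop} repeatedly to the set consisting of these vertices and $v$. Taking $j=R_1$, we conclude that
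\[
d\bigl(o,A(c_N(t))\bigr)>R_1.
\]
Let $\eta(t)$ be any vertex of $A(c_N(t))$.

For $t'$ near $t$, the curves $c_N(t)$ and $c_N(t')$ are both active at $t'$, so they are disjoint. Some bridge meets each of them at most once, and so lies within distance $1$ of both $A(c_N(t))$ and $A(c_N(t'))$. By Lemma~\ref{lem:convex}, its Gromov products with $\eta(t)$ and $\eta(t')$ are at least $R_1-O(1)$. Hyperbolicity gives $(\eta(t)|\eta(t'))_o\ge R_1-O(1)$, which proves (1).

To prove (2), let $b\in B$. The $r_0$-neighbourhood of a geodesic from $b$ to $\eta(t)$ contains a vertex disjoint from $c_N$, namely $\eta(t)$. By \eqref{eq:prop}, it contains a vertex $a\in A(c_1)$. Since $\pi_W$ is $1$-Lipschitz, (c) gives $d(b,A(c_1))\ge d(b,x)-O(1)$. By (c) and Lemma~\ref{lem:convex}, it follows that $(a|x)_b\ge d(b,x)-O(1)$. Equivalently, $d(b,a)\ge d(b,x)+d(x,a)-O(1)$. Therefore
\[
d(b,\eta(t))\ge d(b,a)+d(a,\eta(t))-2r_0\ge d(b,x)+d(x,\eta(t))-O(1),
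\]
which is (2).
\end{proof}

\section{The topology of the boundary}\label{sec:boundary}

In this section we prove Theorem~\ref{thm:model}, using the following characterization. A collection of subsets of a space is \textit{discrete} if every point has a neighbourhood meeting at most one of them.

\begin{theorem}[Toru\'nczyk \cite{Tor}]\label{thm:tor}
Let $Y$ be a separable, completely metrizable absolute retract. Suppose that for every open cover of $Y$ and every sequence of continuous maps $f_n\colon[0,1]^n\to Y$, there are continuous maps $g_n\colon[0,1]^n\to Y$ whose images form a discrete collection, and such that $f_n(t)$ and $g_n(t)$ always lie in a common member of the cover. Then $Y$ is homeomorphic to $\ell^2$.
\end{theorem}

We use the visual distance on $X\cup\del X$; see \cite[Section 5]{Vai}. For a small universal $\eps>0$, there is a symmetric function $D$ on $(X\cup\del X)^2$ which satisfies the triangle inequality and
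\[
\tfrac12e^{-\eps(x|y)_o}\le D(x,y)\le e^{-\eps(x|y)_o}.
\]
These bounds hold also for $x=y$, so $D(x,x)>0$ for $x\in X$. The restriction of $D$ to $\del X$ is a complete metric inducing its topology. Every sequence in $X$ with $D(x_i,x_j)\to0$ converges to a point of $\del X$, and every point of $\del X$ is such a limit. Since $X$ is countable, $\del X$ is separable.

\subsection{Approximation by continuous maps}

For an arbitrary function $g$ from a topological space to $X$, define
\[
\osc g(t)=\inf_{U}\ \sup_{t',t''\in U}D(g(t'),g(t'')),
\]
where $U$ runs over the neighbourhoods of $t$. Inequalities between functions are meant pointwise. The results of the last two sections combine as follows.

\begin{lemma}\label{lem:smooth}
There is a universal $L\ge1$ with the following property. Let $P$ be a compact polyhedron, $g\colon P\to X$ a function, and $r\colon P\to(0,\infty)$ a continuous function with $\osc g<r$. Let $\theta>0$, and let $B\subset X$ be finite. Then there is a function $\eta\colon P\to X$ with
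\[
\osc\eta<\theta\qquad\text{and}\qquad D(g,\eta)\le Lr.
\]
If $r\le1/L$, then in addition $D(b,\eta(t))\ge r(t)/L$ for all $b\in B$ and $t\in P$.
\end{lemma}

\begin{proof}
Cover $P$ by open sets $U$ such that $\sup_Ur\le2\inf_Ur$ and $D(g(t),g(t'))<\inf_Ur$ for all $t,t'\in U$. Triangulate $P$ so that every closed star lies in one of them. Put $p_v=g(v)$, and define $\rho_v$ by $e^{-\eps\rho_v}=2r(v)$. This is a labelling.

In a sufficiently large core, apply Proposition~\ref{prop:interp}, and then Proposition~\ref{prop:push} with the set $B\cup\{o\}$ and with $2e^{-\eps R}<\theta$. The resulting function has $\osc\eta<\theta$. Given $t$, let $x$ be the tether from Proposition~\ref{prop:push}(2), and let $u\in\supp t$ be the vertex from Proposition~\ref{prop:interp}(1). Then
\[
(\eta(t)|x)_o=d(o,x)-(o|\eta(t))_x\ge(x|p_u)_o-O(1)\ge\rho_u-O(1).
\]
By hyperbolicity, $(\eta(t)|p_u)_o\ge\rho_u-O(1)$. So $D(\eta(t),p_u)$ is at most a universal multiple of $r(t)$, while $D(p_u,g(t))<r(t)$. This bounds $D(g,\eta)$.

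If $r\le1/L$ and $L$ is large, then Proposition~\ref{prop:interp}(2) applies. For some $w\in\supp t$ and all $b\in B$, it gives
\[
(b|\eta(t))_o\le(b|\eta(t))_x+d(o,x)\le\rho_w+O(1).
\]
This is the last assertion.
\end{proof}

\begin{lemma}\label{lem:continuous}
There is a universal $L'$ with the following property. Let $P$ be the underlying space of a countable locally finite complex, $g\colon P\to X$ a function, and $r\colon P\to(0,\infty)$ a continuous function with $\osc g<r$. Then there is a continuous map $f\colon P\to\del X$ with $D(f,g)\le L'r$.
\end{lemma}

\begin{proof}
Put $\theta=r/(4L+2)$, and choose a proper function $h\colon P\to[0,\infty)$ which is linear on simplices. Apply Lemma~\ref{lem:smooth} on each of the disjoint compact polyhedra $h^{-1}[4n,4n+3]$, and keep $g$ elsewhere. This gives $g_1$ with $D(g,g_1)\le Lr$, and hence $\osc g_1<(2L+1)r$. We can arrange that $\osc g_1<\theta$ on the open set $U=\bigcup_nh^{-1}(4n,4n+3)$.

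The set $Y=\bigcup_nh^{-1}\{4n+1,4n+2\}$ is closed and contained in $U$. Choose a continuous $r_1$ with $\theta\le r_1\le(2L+1)r$, which equals $\theta$ on $Y$ and equals $(2L+1)r$ outside $U$. Then $\osc g_1<r_1$. Apply Lemma~\ref{lem:smooth} to $g_1$ and $r_1$ on each of the polyhedra $h^{-1}[4n-2,4n+1]$. This gives $g_2$ with $D(g_1,g_2)\le Lr_1$, and with $\osc g_2<\theta$ outside $Y$. On $Y$, we have
\[
\osc g_2\le\osc g_1+2Lr_1<(2L+1)\theta.
\]
Thus $\osc g_2<r/2$ everywhere, and $D(g,g_2)\le2L(L+1)r$.

Iterating, we obtain functions $g=g^{(0)},g^{(1)},\dots$ with $\osc g^{(k)}<2^{-k}r$ and $D(g^{(k)},g^{(k+1)})\le2L(L+1)2^{-k}r$. They converge to a function $f\colon P\to\del X$ with $D(f,g^{(k)})\le4L(L+1)2^{-k}r$. These bounds show that $f$ is continuous.
\end{proof}

Taking $P$ to be a point, we see in particular that $\del X$ is nonempty.

\subsection{The boundary is an absolute retract}

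\begin{proposition}\label{prop:AR}
Let $(Z,d)$ be a separable metric space and $A\subset Z$ a nonempty closed set. Every continuous map $f\colon A\to\del X$ extends continuously to $Z$. Hence $\del X$ is an absolute retract.
\end{proposition}

\begin{proof}
We follow the pattern of Dugundji's extension theorem. Cover $Z\ssm A$ by the balls with centre $z$ and radius $d(z,A)/4$. Like any open cover of a separable metric space, this has a countable open refinement $\{U_v\}$ each of whose members meets only finitely many others. Its nerve $P$ is locally finite, and $\diam U_v\le d_v$, where $d_v=d(U_v,A)>0$. Choose $a_v\in A$ with $d(a_v,U_v)<2d_v$, and $p_v\in X$ with $D(p_v,f(a_v))<d_v$.

Define $g\colon P\to X$ by $g(t)=p_v$ for some $v\in\supp t$. Let $r_v>0$ be the maximum of $D(p_u,p_w)$ over vertices $u,w$ in the closed star of $v$, and put $r(t)=2\sum_vt_vr_v$. We have $\osc g(t)\le r_v$ for every $v\in\supp t$, so $\osc g<r$. Let $\hat f\colon P\to\del X$ be given by Lemma~\ref{lem:continuous}. Extend $f$ by $\hat f\circ\psi$, where $\psi\colon Z\ssm A\to P$ is given by a partition of unity subordinate to $\{U_v\}$.

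It remains to check continuity at $a\in A$. If $z\in U_v$ and $U_w$ meets $U_v$, then $d_w\le2d(z,a)$ and $d(a_w,a)\le8d(z,a)$. So all such $p_w$ converge uniformly to $f(a)$ as $z\to a$. Hence $g(\psi(z))\to f(a)$ and $r(\psi(z))\to0$, and therefore $\hat f(\psi(z))\to f(a)$.
\end{proof}

\subsection{Discrete approximation}

\begin{lemma}\label{lem:locfin}
Let $\beta\colon\del X\to(0,1]$ be $1$-Lipschitz, and let $f_n\colon P_n\to\del X$ be a sequence of continuous maps from compact polyhedra. Then there are continuous maps $g_n\colon P_n\to\del X$ with $D(f_n,g_n)\le\frac14\beta\circ f_n$, such that every point of $\del X$ has a neighbourhood meeting $g_n(P_n)$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Write $X$ as an increasing union of finite sets $B_n$. Fix $n$ and put $r=(\beta\circ f_n)/(8L)$. Choose $g\colon P_n\to X$ with $D(g,f_n)<r/3$, so that $\osc g<r$. Apply Lemma~\ref{lem:smooth} with the set $B_n$ and with $L'\theta\le\min r/(2L)$, obtaining $\eta$. Lemma~\ref{lem:continuous} then gives a continuous $g_n\colon P_n\to\del X$ with $D(g_n,\eta)\le r/(2L)$. We have $D(f_n,g_n)\le2Lr=\frac14\beta\circ f_n$, and so $\beta\circ g_n\le\frac54\beta\circ f_n$. For $b\in B_n$ and $t\in P_n$, it follows that
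\[
D(b,g_n(t))\ge\frac{r(t)}{2L}\ge\frac{\beta(g_n(t))}{20L^2}.
\]
If the conclusion failed at $\xi$, there would be $n_i\to\infty$ and points $t_i$ with $g_{n_i}(t_i)\to\xi$. We would get $D(b,\xi)\ge\beta(\xi)/(20L^2)$ for every $b\in X$. This is impossible, because $\xi$ is a limit of points of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Propositions~\ref{prop:hyp} and~\ref{prop:AR}, $X$ is hyperbolic and $\del X$ is a complete separable absolute retract. Let an open cover and maps $f_n$ be given as in Theorem~\ref{thm:tor}. Let $\beta(\xi)$ be half the supremum of the radii $s\le1$ for which the open $s$-ball about $\xi$ lies in a member of the cover. This function is positive and $1$-Lipschitz, so Lemma~\ref{lem:locfin} gives maps $g_n$ with locally finite images.

Applied to a constant sequence, Lemma~\ref{lem:locfin} also shows that any map of a cube into $\del X$ can be moved off any compact set by an arbitrarily small perturbation. Perturb the $g_n$ one after another, each by less than $1/n$ and less than $\frac14\min\beta\circ f_n$, so that their images become pairwise disjoint. The images remain locally finite, since the perturbations tend to zero. Being compact and pairwise disjoint, they form a discrete collection. Finally, $D(f_n,g_n)<\beta\circ f_n$, so Theorem~\ref{thm:tor} applies.
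\end{proof}

\section{Grand arc graphs and mapping class groups}\label{sec:apps}

In this section we prove Theorems~\ref{thm:grand} and~\ref{thm:groups}. A quasi-isometry between hyperbolic graphs induces a homeomorphism of their boundaries \cite[Section 5]{Vai}. It is therefore enough to find, in each case, a quasi-isometry to a model graph.

\subsection{The grand arc graph}

Let $\calE$ be a colouring with $n\ge3$ colours. Let $\calG(\calE)$ be the graph of isotopy classes of simple proper arcs in $\Sigma$ joining ends in different sets $E_i$, with edges given by disjointness. The comparison below is close to arguments in \cite{BNV1,ABV}.

\begin{proposition}\label{prop:grandQI}
If $n\ge3$, then $\calG(\calE)$ is quasi-isometric to $X(\calE)$.
\end{proposition}

\begin{proof}
We first observe that two vertices of $\calG(\calE)$ are within distance $4$ if they share a compact subarc containing their intersections with $W_0$. Indeed, we can change one tail at a time. For each change, take a ray from an end of a third colour to the shared subarc, running in $W_0$ and in the complementary component containing that end. Stop it at the first meeting, and continue along the tail which is not being changed. This gives a vertex disjoint from both the old arc and the new one.

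Call an arc $x$ of a core $W$ \textit{bichromatic} if it joins curves of different colours. Such arcs are coarsely dense in $X$. Prolonging $x$ by two rays outside $W$ gives a vertex $\hat x$ of $\calG(\calE)$. By the observation, $\hat x$ is well defined up to distance $4$, even if $x$ is first extended to a larger core. The vertices $\hat x$ are also $4$-dense. To see this, given a vertex $a$, take a compact subarc containing $a\cap W_0$ and a core $W$ containing this subarc, and let $x$ be the component of $a\cap W$ which contains it.

It remains to compare distances between bichromatic arcs $x,y$ in a common core $W$. Since $n\ge3$, every vertex of $X(W)$ contains a bichromatic arc. So there is a geodesic from $x$ to $y$ consisting of bichromatic arcs. Disjoint arcs can be prolonged disjointly, and therefore $d(\hat x,\hat y)\le5d(x,y)+4$.

Conversely, a vertex of $\calG(\calE)$ in minimal position with $\del W$ meets $W$ in an admissible multi-arc, and disjoint vertices give disjoint multi-arcs. This is the usual subsurface projection, as in \cite[Section 4]{BNV1}. Hence $d(x,y)\le d(\hat x,\hat y)$.
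\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grand}]
The elements of $\calS(\Sigma)$ are disjoint closed sets. Since $\Sigma$ has infinite type, it has an end which is not a puncture. This end lies below some maximal end $e_*$ \cite[Section 4]{MR}, and $e_*$ cannot be a puncture either. Number the elements of $\calS(\Sigma)$ so that $e_*\notin E_1$. This gives a colouring $\calE$ with $\calG(\calE)=\calG(\Sigma)$. Now apply Proposition~\ref{prop:grandQI} and Theorem~\ref{thm:model}.
\end{proof}

\subsection{Hyperbolic mapping class groups}

We begin by recalling what we need from \cite{BNV2}. Let $\Sigma$ be as in Theorem~\ref{thm:groups}. By \cite[Theorem 1.1]{BNV2}, $\Sigma$ is a \textit{broom}, a \textit{brush} or a \textit{tripod}. In each case we single out a maximal end $e$ and a closed set of ends $F$ not containing it.
\begin{itemize}
\item The maximal ends of a broom consist of a point $e$ and a Cantor set $F$.
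\item A brush has two maximal ends $e$ and $e'$, and exactly one equivalence class of ends accumulates at $e'$ but not at $e$. We let $F$ consist of this class and $e'$.
\item A tripod has three maximal ends, all equivalent. We call one of them $e$, and let $F$ consist of the other two.
\end{itemize}
In all cases, $\Sigma$ admits no essential shift, meaning a shift map which generates a subgroup that is not CB. Moreover, either $\Sigma$ is planar or all of its maximal ends are accumulated by genus. The pair $\calE=(\{e\},F)$ is a colouring.

The \textit{nondisplaceable pants graph} $\calP(\Sigma)$ can be described as follows \cite[Section 3]{BNV2}. A vertex is an isotopy class of pairs of pants with three complementary components, each of genus $0$ or $\infty$, such that one contains $e$ and misses $F$, while the other two both meet $F$. Two vertices are adjacent if their boundaries have intersection number $2$. By \cite[Section 6]{BNV2}, $\Map(\Sigma)$ is quasi-isometric to $\calP(\Sigma)$.

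\begin{proposition}\label{prop:pantsQI}
For a suitable exhaustion, $\calP(\Sigma)$ is quasi-isometric to $X(\calE)$.
\end{proposition}

\begin{proof}
Each core has a single $E$-curve. If $\Sigma$ is not planar, choose $K_0$ so that for each $F$-curve $\delta$ of $W_0$, some end accumulated by genus lies beyond neither $\delta$ nor the $E$-curve. This is automatic for brooms and tripods. A non-planar brush has a third end accumulated by genus, since otherwise a handle shift from $e$ to $e'$ would have nonzero genus flux and be essential. It suffices to separate this end from $e$ and $e'$.

Let $Y$ and $Z$ be disjoint subsurfaces of $\Sigma$, each cut off by one curve, such that $Y$ contains $e$ and misses $F$, and $Z$ contains some but not all of $F$. Let $x$ be an arc from $Y$ to $Z$ which meets each of $\del Y$ and $\del Z$ once. These two curves and the part of $x$ between them span a pair of pants $\Pi(Y,Z,x)$. Consider two moves:
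\begin{itemize}
\item[(i)] replace $Y$, or $Z$, by a smaller subsurface of the same kind, prolonging $x$ if necessary;
\item[(ii)] replace $(Z,x)$ by $(Z',x')$, where $Z\cup x$ and $Z'\cup x'$ are disjoint outside $Y$.
\end{itemize}
Each move gives either the same pair of pants or one whose boundary has intersection number $2$ with the old boundary.

For a bridge $x$ of a core, let $\Pi(x)=\Pi(Y,Z,x)$, where $Y$ and $Z$ lie beyond the two curves on which $x$ ends. By our choice of exhaustion, this is a vertex. Extending $x$ to a larger core changes $\Pi(x)$ by two moves of type (i), through vertices. Every vertex can be written as $\Pi(Y,Z,x)$, with a maximal end in the third complementary component and with $x$ a bridge of a large core. Two moves of type (i), again through vertices, then lead to $\Pi(x)$. So the vertices $\Pi(x)$ are $2$-dense, and it remains to compare distances.

First suppose that $x$ and $y$ are disjoint bridges in a core $W$. If they end on different $F$-curves, then $\Pi(x)$ and $\Pi(y)$ differ by a move of type (ii). Otherwise, attaching another $F$-curve to $x\cup y$ gives a bridge to that curve which is disjoint from both. In either case, $d(\Pi(x),\Pi(y))\le2$.

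Next suppose that $x$ and $y$ are both disjoint from a vertex $a$ of $X(W)$. We claim that $d(\Pi(x),\Pi(y))\le4$. This is clear if $a$ contains a bridge. Otherwise, some arcs of $a$ connect the $F$-curves in the pattern of a tree. A regular neighbourhood of these arcs and curves in $W$ is planar, and its one new boundary curve cuts off a subsurface $Y$ containing $e$. The arcs $x$ and $y$ meet $\del Y$ once each and are disjoint outside $Y$. We pass to $Y$ by a move of type (i), apply the preceding paragraph in the planar neighbourhood, and return by another move of type (i). Every complementary component which occurs has genus $0$ or $\infty$, so the claim holds.

Given a path in $X(W)$, we can choose a bridge disjoint from each pair of consecutive vertices, by Lemma~\ref{lem:bridges}(1). By the claim, $d(\Pi(x),\Pi(y))$ is therefore bounded by a linear function of $d(x,y)$.

For the reverse inequality, take a path in $\calP(\Sigma)$ and a core $W$ containing all of its pairs of pants in its interior. Say that a bridge \textit{passes through} $\Pi$ if it meets $\Pi$ in a single arc. For example, every extension of $x$ passes through $\Pi(x)$. The arc in $\Pi$ joins the boundary curve facing $e$ to one of the other two. There are two such arcs up to isotopy, and they are disjoint. By Lemma~\ref{lem:tails}, any two bridges passing through $\Pi$ are within distance $9$.

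Let $\Pi$ and $\Pi'$ be adjacent. The multicurve $\del\Pi'$ has $O(1)$ components in $\Pi$ and in each of its complementary components. A path in one of these subsurfaces can be chosen to meet each such component at most once. So some bridge $z$ passing through $\Pi$ meets $\del\Pi'$ in $O(1)$ points. By the same argument, some bridge $z'$ passing through $\Pi'$ meets $z$ in $O(1)$ points. The unicorn path gives $d(z,z')=O(1)$. Thus $d(x,y)$ is bounded by a linear function of $d(\Pi(x),\Pi(y))$.
\end{proof}

Proposition~\ref{prop:pantsQI} and Theorem~\ref{thm:model}, together with the results of \cite{BNV2} recalled above, prove Theorem~\ref{thm:groups}.

\end{document}
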